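\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tO}{\tilde O}

\newcommand{\problem}[4]{%
  \par\medskip\noindent\textsc{#1}\par\nopagebreak\smallskip
  \noindent\hspace*{1em}\begin{tabular}{|lp{12.5cm}}
  \textbf{Given} & #2\\
  \textbf{#3} & #4
  \end{tabular}\par\medskip}

\begin{document}

\title{Group isomorphism and the powerful part of the order}
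\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s$ be the powerful part of $n$, and let $\mu$ be the largest exponent in the prime factorization of $n$. We show that, for every $n$, isomorphism of two groups of order $n$ given by Cayley tables can be decided deterministically in time $O(n)+s^{O(\mu)}$ on a RAM. On a multi-tape Turing machine the time is $(n^2+s^{O(\mu)})(\log n)^{O(1)}$, including the check that the tables are groups. Group isomorphism is thus nearly-linear time for all square-free orders, and for all but $O(x\,2^{-\delta\sqrt{\log x}})$ of the orders up to $x$, where $\delta>0$. Dietrich and Wilson proved this for a dense set that omits $\Omega(x/(\log\log x)^2)$ orders. Replacing $\delta$ by a function tending to infinity would give an $n^{o(\log n)}$ bound for arbitrary groups. We also show that, for a dense set of orders, a zero-error randomized test needs only expected time $(\log n)^{1+o(1)}$ once $n$ is factored. Both $O(n)$ and the exponent $1$ are optimal.
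\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent The Cayley table of a group of order $n$ lists $n^2$ products, but a homomorphism out of the group is fixed by its values on at most $\log n$ generators. Trying all such values decides isomorphism in time $n^{O(\log n)}$, an observation due to Tarjan, see Miller \cite{miller}. The cost of this search depends on how $n$ factors. For $n=\prod_p p^{e_p}>1$ put
\[
\mu(n)=\max_p e_p\qquad\text{and}\qquad s(n)=\prod_{e_p\geq 2}p^{e_p};
\]
the number $s(n)$ is the \emph{powerful part} of $n$. By Guralnick \cite{gur} and Lucchini \cite{luc}, $\mu(n)+1$ generators always suffice, so the search takes time $n^{O(\mu(n))}$.

Only the repeated primes of $n$ affect the exponent of this bound, while all primes contribute to its base. We prove that the base can be lowered from $n$ to $s(n)$, at the additive cost of $O(n)$ steps. As $s(n)$ is tiny for nearly every $n$, this gives an optimal test for all but a very sparse set of orders.

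\subsection{Current state of group isomorphism}
For a set $\Omega\subseteq\mathbb{N}$ we study the following problem.

\problem{$\Omega$-GroupIso}{the Cayley tables of two groups of order $n\in\Omega$,}{Decide}{whether the groups are isomorphic.}

\noindent For $\Omega=\mathbb{N}$ the best known bound is $n^{(1/4+o(1))\log n}$, from work of Rosenbaum \cite{ros} and Luks \cite{luks}; see Sun \cite{sun} for a recent account. Most progress restricts the structure of the groups. Exponents $o(\log n)$ are now known for nilpotent groups of class $2$, see Sun \cite{sun} and Grochow--Ivanyos--Qiao--Sun \cite{GIQS}. Polynomial time is known for groups with abelian Sylow towers by Babai--Qiao \cite{BQ}, and for solvable groups with abelian Sylow subgroups by Skresanov \cite{skr}. Le Gall \cite{legall} gave an $n^{1+o(1)}$ bound for coprime extensions of abelian groups by cyclic groups. For abelian groups, Kavitha \cite{kav} achieved deterministic time $O(n)$, and Bshouty \cite{bsh1,bsh2} showed that this is optimal and that the randomized complexity is $n^{1/4}$ up to logarithmic factors.

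The closest earlier work restricts only the order. Call $\Omega$ \emph{dense} if $|\Omega\cap[x]|/x\to1$, where $[x]$ is the set of positive integers up to $x$. Dietrich and Wilson \cite{DW} found a dense set $\Upsilon$ for which $\Upsilon$-\textsc{GroupIso} takes time $n^2(\log n)^{O(1)}$ on a multi-tape Turing machine, and time $n^{1+o(1)}$ on a random access machine (RAM). Their proof shows that a group of order $n\in\Upsilon$ is an extension of a cyclic Hall subgroup by a small group. Collins--Grochow--Levet--Wei{\ss} \cite{CGLW} later gave parallel algorithms for the same set. To our knowledge, neither the set nor these running times have been improved.

Membership in $\Upsilon$ requires, among other things, that no prime $p>\log\log n$ divides $n$ twice, or divides both $n$ and $q-1$ for a prime $q\mid n$. The second condition excludes infinitely many square-free orders. The first excludes all multiples of $p^2$ in $[x]$ for a prime $\log\log x<p\leq2\log\log x$, so $\Upsilon$ misses at least a constant times $x/(\log\log x)^2$ of the integers up to $x$.

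\subsection{Main results}
Our main theorem makes no assumption on $n$. We write $\tO(\cdot)$ to hide factors $(\log n)^{O(1)}$; the machine models are described in Section \ref{sec:model}.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that the following hold for all $n>1$, with $s=s(n)$ and $\mu=\mu(n)$.
\begin{itemize}
\item[a)] A deterministic RAM decides in time $O(n+s^{c\mu})$ whether two groups of order $n$, given by Cayley tables, are isomorphic.
\item[b)] A deterministic multi-tape Turing machine decides in time $\tO(n^2+s^{c\mu})$ whether two arbitrary $n\times n$ tables describe isomorphic groups.
\end{itemize}
\end{theorem}

The algorithm treats each group separately and computes a complete isomorphism invariant. Its first term dominates on the set
\[\Sigma=\{n>1 : s(n)^{c\mu(n)}\leq n\}.\]

\begin{corollary}\label{cor:main}
The set $\Sigma$ contains every square-free $n>1$ and all but finitely many elements of $\Upsilon$, and there is a constant $\delta>0$ with
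\[|[x]\setminus\Sigma|=O\bigl(x\,2^{-\delta\sqrt{\log x}}\bigr).\]
The problem $\Sigma$-{\rm\textsc{GroupIso}} is solved deterministically in time $O(n)$ on a RAM. If the tables are not promised to be groups, the time is $O(n^2)$ on a RAM and $\tO(n^2)$ on a multi-tape Turing machine.
\end{corollary}

Thus the main theorem of \cite{DW} holds with a proportion of exceptional orders that is smaller than every power of $1/\log x$, and the RAM bound drops from $n^{1+o(1)}$ to $O(n)$. Apart from the value of $\delta$, the exceptional set cannot be reduced without beating the best known bound for arbitrary groups.

\begin{theorem}\label{thm:barrier}
Suppose that $|[x]\setminus\Omega|\leq x\,2^{-f(x)\sqrt{\log x}}$ with $f(x)\to\infty$, and that $\Omega$-{\rm\textsc{GroupIso}} has a polynomial-time algorithm. Then, for every $\varepsilon>0$, isomorphism of arbitrary groups of order $n$ can be decided in time $O(n^{\varepsilon\log n})$.
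\end{theorem}

If one asks only for a dense set of orders, then randomization gives an exponential saving.

\begin{theorem}\label{thm:random}
There is a dense set $\Psi$ and a zero-error randomized RAM algorithm that, given the prime factorization of $n$, solves $\Psi$-{\rm\textsc{GroupIso}} in expected time $(\log n)^{1+o(1)}$. If the factorization is not given, the algorithm still makes only $(\log n)^{1+o(1)}$ table look-ups in expectation, and its expected time is $2^{O(\sqrt{\log n\log\log n})}$.
\end{theorem}

A precursor is the draft \cite{DWdraft}, which states $(\log n)^{O(1)}$ bounds for abelian and coprime meta-cyclic groups of most orders; its authors now flag gaps in it, and we do not rely on it. Theorem \ref{thm:random} applies to all groups of the given order. Our last result complements both upper bounds.

\begin{theorem}\label{thm:lower}
Consider isomorphism tests for groups of a fixed order $n$.
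\begin{itemize}
\item[a)] If $n$ has prime divisors $r$ and $q$ with $r\mid q-1$, then every deterministic test makes at least $n/(3r)$ table look-ups on some input.
\item[b)] If $n$ is even and has odd prime divisors $p<q$, then every randomized test with error probability at most $1/3$ makes $\Omega(\log p)$ table look-ups on some input.
\end{itemize}
Hence no dense set of orders admits a deterministic test with $o(n)$ look-ups, or a randomized test with $o(\log n)$ look-ups.
\end{theorem}

Like \cite{DW}, we begin by factoring out a cyclic normal Hall subgroup $B$. For general $n$ the quotient need not be small, for two reasons: it can act on $B$ through a large abelian group, and it can involve large groups $\PSL_2(p)$. We show that nothing else happens. We then replace each normal $\SL_2(p)$ or $\PSL_2(p)$ by a marked torus. What remains is a group $M$ with a canonical homomorphism to the units of some ring $\ZZ/k$, and the kernel of this homomorphism has order $s^{O(1)}$. Isomorphisms must respect the homomorphism, so each generator of $M$ has only $s^{O(1)}$ possible images. The bound on the kernel uses the Classification of Finite Simple Groups.

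\subsection{Structure}
Section \ref{sec:prel} fixes notation, defines the \emph{core} of a group, and states the counting and structure results, Theorems \ref{thm:count}--\ref{thm:split}. Their proofs are in Appendix \ref{app}. Section \ref{sec:alg} explains how to compute and compare cores. The main results are proved in Section \ref{sec:proofs}, and Section \ref{sec:outlook} lists some open problems.

\section{Notation and preliminary results}\label{sec:prel}

\subsection{Computational model}\label{sec:model}
Logarithms are to base $2$. Group elements are labelled by $[n]$, and $1$ labels the identity. Our RAM has words of $O(\log n)$ bits; arithmetic on words and a look-up in an input table each cost $O(1)$. A Turing machine receives each table row by row on a tape. We use three published algorithms.
\begin{itemize}
\item[(A1)] The orders of all elements of any group of order $n$ can be computed from its Cayley table in deterministic time $O(n)$ on a RAM, see Kavitha \cite{kav}.
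\item[(A2)] Whether an $n\times n$ table describes a group can be decided deterministically in time $O(n^2)$ on a RAM, see Evra--Gadot--Klein--Komargodski \cite{EGKK}, and in time $\tO(n^2)$ on a multi-tape Turing machine, see \cite[Theorem 1.2]{DW}.
\item[(A3)] An integer $n$ can be factored with zero error in expected time $2^{O(\sqrt{\log n\log\log n})}$, see Lenstra--Pomerance \cite{LP}.
\end{itemize}

\subsection{Group theory preliminaries}
For standard results, such as the theorems of Schur--Zassenhaus and Krull--Remak--Schmidt, we refer to \cite{rob}. We write $C_k$ for a cyclic group of order $k$, $F(G)$ for the Fitting subgroup of $G$, and $O_r(G)$ for its largest normal $r$-subgroup. A \emph{component} of $G$ is a subnormal quasisimple subgroup, and $F^*(G)$ is the product of $F(G)$ and all components. We need the following facts.
\begin{itemize}
\item[(G1)] Distinct components commute, and $C_G(F^*(G))$ is the center of $F^*(G)$. If $D$ is quasisimple, then $\Aut(D)$ embeds in $\Aut(D/Z(D))$. See \cite{asch}.
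\item[(G2)] A solvable group $R$ satisfies $|R|\leq|F(R)|^{13/4}$. Indeed, $R/F(R)$ acts faithfully and completely reducibly on $V=F(R)/\Phi(R)$ by Gasch\"utz's theorem, so $|R/F(R)|\leq|V|^{9/4}$ by the P\'alfy--Wolf theorem; see \cite[Theorems 1.12 and 3.5]{MW}.
\item[(G3)] A group whose order divides $n$ is generated by $\mu(n)+1$ elements \cite{gur,luc}.
\item[(G4)] A non-abelian simple group $T$ has order divisible by $4$ and a solvable outer automorphism group. It is $2$-generated, so $|\Aut(T)|\leq|T|^2$. It is alternating, of Lie type, or one of finitely many other groups. If $T$ is of Lie type in characteristic $r$, then the order formulas show that $|T|$ is less than the cube of its $r$-part, and that $r^2$ divides $|T|$ unless $T\cong\PSL_2(r)$. See \cite{AG,GLS}.
\item[(G5)] Let $p\geq5$ be prime. The groups $\SL_2(p)$ and $\PSL_2(p)$ are the only nontrivial quotients of $\SL_2(p)$, and the only quasisimple groups with simple quotient $\PSL_2(p)$. All their automorphisms are induced by conjugation in $\GL_2(p)$. Each has $p+1$ Sylow $p$-subgroups, which it permutes $2$-transitively, and is generated by any two of them. An element $u$ of order $p$ is conjugate to $u^{j^2}$ for all $j\in\FF_p^\times$. See \cite{GLS}.
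\end{itemize}

\subsection{Number theory preliminaries}
Throughout, $s=s(n)$, $\mu=\mu(n)$, and $\rho$ is the set of primes that divide $n$ exactly once. We use Chebyshev's bound that the product of the primes up to $k$ is at most $4^k$. In the next definition $c_0\geq1$ is the constant of Theorem \ref{thm:small}. Condition b) is of the type studied by Erd\H{o}s--P\'alfy \cite{EP} and used in \cite{DW}.

\begin{definition}\label{def:psi}
For $n\geq16$ let $y=(\log\log n)^2$, and let $a$ be the largest divisor of $n$ with no prime factor above $y$. The set $\Psi$ consists of all $n\geq 16$ such that:
\begin{itemize}
\item[a)] $s^{c_0}\leq y$;
\item[b)] there are no prime divisors $p,q$ of $n$ with $q>y$ and $q\mid p-1$;
\item[c)] there is no prime $p>y$ such that $p(p^2-1)/2$ divides $n$;
\item[d)] $\log a\leq(\log y)^2$, and $n$ has at most $y$ prime divisors.
\end{itemize}
\end{definition}

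\begin{theorem}\label{thm:count}
There is $\delta>0$ with $|[x]\setminus\Sigma|=O(x\,2^{-\delta\sqrt{\log x}})$, and the set $\Psi$ is dense.
\end{theorem}

\subsection{Structure results}\label{sec:core}
Let $G$ be a group of order $n$. Define
\begin{align*}
\beta&=\{p\in\rho : G\text{ has a normal subgroup of order }p\},\\
\sigma&=\{p\in\rho : p\geq5\text{ and }G\text{ has a normal subgroup }E_p\cong\SL_2(p)\text{ or }\PSL_2(p)\},
\end{align*}
and let $b$ and $m$ be the products of the primes in $\beta$ and $\sigma$, respectively. The normal Sylow subgroups for the primes in $\beta$ generate a cyclic normal Hall subgroup $B$ of order $b$. For $p\in\sigma$, the group $E_p$ contains every element of order $p$ in $G$ and is generated by these elements, so it is unique. The $E_p$ are distinct components of $G$ and hence commute. Let $E$ be their product. As $E$ is perfect and $\Aut(B)$ is abelian, $E$ centralizes $B$. Moreover, $|E|$ is coprime to $b$: a prime $q\in\beta$ dividing $|E_p|$ would give a normal subgroup of order $q$ in $E_p$, so $q=2$, whereas $4$ divides $|E_p|$. In particular, $b$ and $m$ are coprime.

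For each $p\in\sigma$ choose an epimorphism $\varphi_p\colon\SL_2(p)\to E_p$, let $\gamma_p$ be the least primitive root modulo $p$, and put
\[
u_p=\varphi_p\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
v_p=\varphi_p\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad
t_p=\varphi_p\begin{pmatrix}\gamma_p&0\\0&\gamma_p^{-1}\end{pmatrix}.
\]
The groups $U=\langle u_p:p\in\sigma\rangle$ and $V=\langle v_p:p\in\sigma\rangle$ are cyclic of order $m$. Let
\[L=N_G(U)\cap N_G(V).\]
This subgroup contains $B$ and every $t_p$, and it normalizes the cyclic group $BU$ of order $bm$. Define a homomorphism $\psi\colon L\to(\ZZ/bm)^\times$ by
\[gzg^{-1}=z^{\psi(g)}\qquad(g\in L,\ z\in BU).\]
It is trivial on $B$, so we also regard it as a map on $M=L/B$.

\begin{definition}\label{def:core}
The tuple $(b,m,M,\psi,(t_pB)_{p\in\sigma})$ is a \emph{core} of $G$. Cores of $G$ and $G'$ are \emph{isomorphic} if $b=b'$, $m=m'$, and some isomorphism $\alpha\colon M\to M'$ satisfies $\psi'\circ\alpha=\psi$ and $\alpha(t_pB)=t_p'B'$ for all $p\in\sigma$.
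\end{definition}

When $\sigma$ is empty, the core is $G/B$ with its action on $B$, and the next theorem is the familiar criterion for coprime extensions of cyclic groups, as used in \cite{DL,DW}.

\begin{theorem}\label{thm:core}
Choose any cores of two groups $G$ and $G'$ of order $n$. Then $G\cong G'$ if and only if these cores are isomorphic.
\end{theorem}

\begin{theorem}\label{thm:small}
There is an integer constant $c_0\geq1$ such that, in every core of a group of order $n$, the kernel of $\psi\colon M\to(\ZZ/bm)^\times$ has order at most $s^{c_0}$, and $|M|\leq\sqrt{n\,s^{c_0}}$.
\end{theorem}

For orders in $\Psi$ this yields a splitting theorem of the kind proved in \cite{DW}, with a much smaller complement.

\begin{theorem}\label{thm:split}
Let $n\in\Psi$, and let $a$ be as in Definition \ref{def:psi}. Every group of order $n$ has a cyclic normal Hall subgroup of order $n/a$.
\end{theorem}

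\section{Algorithmic preliminaries: cores and codes}\label{sec:alg}

\noindent Our test has two stages. The first makes a bounded number of passes over the group.

\problem{Core}{the Cayley table of a group $G$ of order $n$,}{Return}{a core of $G$, with $M$ listed, $\psi$ tabulated, and an $O(1)$-time product for $M$.}

\begin{proposition}\label{prop:core}
{\rm\textsc{Core}} is solved deterministically in time $O(n)$ on a RAM.
\end{proposition}

\begin{proof}
Factor $n$ by trial division. Compute all element orders by (A1), and sort the elements into buckets by order. A prime $p\in\rho$ lies in $\beta$ if and only if there are exactly $p-1$ elements of order $p$. In that case let $z_p$ be one of them.

Next we find $\sigma$. We need only examine primes $p\in\rho$ with $p\geq5$ such that $p(p^2-1)/2$ divides $n$ and $G$ has exactly $p^2-1$ elements of order $p$. For such $p$, take elements $u$ and $w\notin\langle u\rangle$ of order $p$, and search for a nontrivial power $v$ of $w$ with $uvu=vuv$. If one exists, test whether
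\begin{equation}\label{eq:std}
X=\begin{pmatrix}1&1\\0&1\end{pmatrix}\mapsto u,\qquad \begin{pmatrix}1&0\\-1&1\end{pmatrix}\mapsto v
\end{equation}
extends to a homomorphism $\SL_2(p)\to G$. To do so, traverse the Cayley graph of $\SL_2(p)$ for these two generators, assign images along a spanning tree, and check all other edges. A matrix of determinant $1$ is determined by three suitable entries, so this needs $O(p^3)$ time and space.

If the test succeeds, then the image is $\SL_2(p)$ or $\PSL_2(p)$. It contains all $p^2-1$ elements of order $p$ in $G$ and is generated by them, so it is normal. Thus $p\in\sigma$, and we have tabulated a valid $\varphi_p$. Conversely, let $p\in\sigma$. By (G5), and since diagonal matrices in $\GL_2(p)$ permute the nontrivial powers of $X$ transitively, some epimorphism $\SL_2(p)\to E_p$ maps $X$ to $u$ and the lower unitriangular group onto $\langle w\rangle$. For $Y=\left(\begin{smallmatrix}1&0\\ \xi&1\end{smallmatrix}\right)$ with $\xi\neq0$ we have
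\[
XYX=\begin{pmatrix}1+\xi&2+\xi\\ \xi&1+\xi\end{pmatrix},\qquad
YXY=\begin{pmatrix}1+\xi&1\\ \xi^2+2\xi&1+\xi\end{pmatrix}.
\]
These agree if $\xi=-1$, and otherwise they differ even up to sign. So $v$ exists, is unique, and makes \eqref{eq:std} extend. For $p\in\sigma$ we find $\gamma_p$ in time $O(p^2)$ and read off $t_p$.

Every examined prime has $p^3\leq3n$. At most three of them exceed $n^{1/4}$, and there are at most $\log n$ others. The total cost so far is therefore $O(n)$.

The element $z=\prod_{p\in\beta}z_p\prod_{p\in\sigma}u_p$ generates $BU$. List the right cosets of $\langle z\rangle$, so that each $g\in G$ is stored as $g=z^{e(g)}r(g)$ with $r(g)$ a fixed coset representative. This takes time $O(n)$. An element $g$ normalizes $U$ if and only if it normalizes $BU$, that is, if and only if $r(gz)=r(g)$. In this case $gzg^{-1}=z^{e(gz)-e(g)}$. The same method, applied to $\prod_{p\in\sigma}v_p$, finds $N_G(V)$. So we obtain $L$ and $\psi$ in time $O(n)$. Finally, list the cosets of $B=\langle z^m\rangle$ in $L$ and store a representative for each element. A product in $M$ then costs one table look-up and one array access.
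\end{proof}

The second stage labels $M$ by a breadth-first search from generators, a standard way to obtain canonical forms, cf.\ \cite{miller,RW}. The point is that $\psi$ leaves few choices for the generators.

\problem{Code}{a core of a group of order $n$, as returned by \textsc{Core},}{Return}{a string, such that two cores yield the same string if and only if they are isomorphic.}

\begin{proposition}\label{prop:code}
{\rm\textsc{Code}} is solved deterministically on a RAM in time $\tO(\sqrt n\,s^{4c_0\mu})$, using $\tO(n)$ memory cells.
\end{proposition}

\begin{proof}
Let $A=\psi(M)$, a set of residues modulo $bm$. For each prime $r\mid n$, list generators of the Sylow $r$-subgroup of $A$ by repeatedly adding the least residue of that subgroup which is not yet generated. Since $|A|$ divides $n$, each list has length at most $\mu$. Pad the lists with $1$'s to length $d=2\mu+1$ and multiply them entrywise. The resulting tuple $(a_1,\dots,a_d)$ generates $A$, depends only on $n$, $bm$ and the set $A$, and ends with at least $\mu+1$ entries $1$. This step, and sorting $M$ into the fibers of $\psi$, take time $\tO(|M|)$.

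Call $(g_1,\dots,g_d)\in M^d$ a \emph{lift} if $\psi(g_i)=a_i$ for all $i$. By (G3), the last $\mu+1$ entries of a lift can be chosen to generate $\ker\psi$, so some lift generates $M$. For each lift in turn, number the elements of $\langle g_1,\dots,g_d\rangle$ in the order in which a breadth-first search from $1$ finds them, multiplying on the right by $g_1,\dots,g_d$ in this order. Discard the lift if fewer than $|M|$ elements are found. Otherwise its \emph{record} consists of the $d$ permutations of $[|M|]$ induced by right multiplication with the $g_i$, followed by the numbers of the elements $t_pB$ for increasing $p$. Return $b$, $m$, $(a_1,\dots,a_d)$ and the lexicographically least record.

Isomorphic cores have the same $A$ and hence the same $a_i$. An isomorphism between them maps lifts bijectively to lifts and preserves records, so the strings agree. Conversely, suppose the strings agree, with least records attained by $(g_i)$ and $(g_i')$. Matching equal numbers gives a bijection $\alpha\colon M\to M'$ with $\alpha(1)=1$ and $\alpha(xg_i)=\alpha(x)g_i'$ for all $x$ and $i$. So $\alpha$ is an isomorphism with $\alpha(g_i)=g_i'$. It preserves the marked elements, and $\psi'\circ\alpha=\psi$ holds because it holds on generators.

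By Theorem \ref{thm:small} there are at most $s^{c_0(2\mu+1)}$ lifts, and each takes time $\tO(\sqrt{n\,s^{c_0}})$. The time bound follows from $2\mu+2\leq4\mu$. Only the current record and the best one so far are stored.
\end{proof}

On a Turing machine, a look-up in the input table may cost $\tO(n^2)$ steps. Dietrich and Wilson \cite{DW} avoid this with shallow Schreier trees. We include a direct version based on the cubes of Erd\H{o}s--R\'enyi \cite{ER} and Babai--Szemer\'edi \cite{BS}.

\begin{lemma}\label{lem:tape}
Given the Cayley table of a group $G$ of order $n$, a multi-tape Turing machine can write, in time $\tO(n^2)$, a string of length $\tO(n)$ from which any product in $G$ can be computed in time $\tO(n)$.
\end{lemma}

\begin{proof}
Suppose $S\subseteq G$ misses a proportion $\epsilon$ of $G$. For uniformly random $g$, the set $S\cup gS$ misses an expected proportion $\epsilon^2$. Scanning row $g$ alongside the characteristic vector of $S$ lists $gS$, and sorting gives $|S\cup gS|$ in time $\tO(n)$. So one pass over the table finds $g$ for which the missed proportion is at most $\epsilon^2$. Start with $S=\{1\}$ and repeat this $k=\lceil2\log n\rceil$ times, choosing $g_1,\dots,g_k$. The final missed proportion is at most $(1-1/n)^{n^2}<1/n$, so it is $0$. Along the way we store, for each $x\in G$, bits $e_i$ with $x=g_k^{e_k}\cdots g_1^{e_1}$. The string consists of these bits and the rows $g_1,\dots,g_k$. A product $xx'$ is found by applying at most $k$ stored rows to $x'$.
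\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}: deterministic isomorphism testing}

\begin{proof}[Proof of Theorem \ref{thm:main}]
a) Apply \textsc{Core} and \textsc{Code} to both groups and compare the strings. This is correct by Theorem \ref{thm:core}. Put $W=s^{4c_0\mu}$. By Propositions \ref{prop:core} and \ref{prop:code} the time is $O(n+n^{2/3}W)$. Distinguishing $W\leq n^{1/3}$ from $W>n^{1/3}$ shows that $n^{2/3}W\leq n+W^3$, so the time is $O(n+W^3)$.

b) Check that both tables are groups by (A2), and apply Lemma \ref{lem:tape} to each. Now simulate the RAM algorithm. Apart from the input, it touches $\tO(n)$ cells, which we keep on a tape as a list of addresses and contents. Each step, including a table look-up, is then simulated in time $\tO(n)$. The total is $\tO(n^2+nW^3)\subseteq\tO(n^2+W^6)$. Both parts hold with $c=24c_0$.
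\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The running times follow from Theorem \ref{thm:main} and (A2), and the estimate is part of Theorem \ref{thm:count}. If $n$ is square-free, then $s=1$. If $n\in\Upsilon$, then by the definition in \cite{DW} every prime power $p^e\mid n$ with $e\geq2$ has $p\leq\log\log n$ and $p^e\leq\log n$. Hence $s^{c\mu}\leq2^{c(\log\log n)^3}$, which is at most $n$ for large $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:random}: randomized isomorphism testing}

\begin{proof}[Proof of Theorem \ref{thm:random}]
The set $\Psi$ is dense by Theorem \ref{thm:count}. Let $n\in\Psi$, which we may assume to be large, and let $y$ and $a$ be as in Definition \ref{def:psi}. Then $b_0=n/a$ is square-free. By Theorem \ref{thm:split}, a group $G$ of order $n$ has a cyclic normal Hall subgroup $B_0=\{g\in G: g^{b_0}=1\}$. Put $Q=G/B_0$. For each prime $q\mid b_0$, let $\chi_q\colon Q\to\FF_q^\times$ be the exponent by which conjugation acts on the subgroup of order $q$. By the Schur--Zassenhaus Theorem, $G$ is the semidirect product of $C_{b_0}$ and $Q$ with this action. Since $B_0$ is characteristic, $G\cong G'$ if and only if some isomorphism $\alpha\colon Q\to Q'$ satisfies $\chi_q'\circ\alpha=\chi_q$ for all $q$.

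We compute $Q$ and the $\chi_q$ as follows. Draw $\lceil ay\rceil$ uniformly random elements of $G$. Sort them into cosets of $B_0$, using that $g$ and $h$ lie in the same coset if and only if $(g^{n-1}h)^{b_0}=1$. For each $q\mid b_0$, look for a sample $g$ with $z_q=g^{n/q}\neq1$; then $z_q$ has order $q$. Some coset is missed with probability at most $ae^{-y}$. Every element of $B_0$ of order divisible by $q$ yields $z_q$, and such elements form a proportion at least $1/(2a)$ of $G$. So some $z_q$ is missed with probability at most $ye^{-y/2}$. These probabilities tend to $0$ by Definition \ref{def:psi}d). We detect either failure and then start again.

From the $a$ coset representatives and the coset test we obtain the table of $Q$. The values of $\chi_q$ lie in the subgroup of $\FF_q^\times$ of order $k=\gcd(a,q-1)$. We list this subgroup by raising random residues to the power $(q-1)/k$ until $k$ distinct values have appeared, which takes $O(k^2)$ expected trials. For a representative $g$, the value $\chi_q(gB_0)$ is the residue $j$ in this list with $gz_q=z_q^jg$.

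Altogether we perform an expected number $(ay)^{O(1)}$ of products and exponentiations with exponents at most $n$, each in time $O(\log n)$. Having done this for $G$ and $G'$, we search for $\alpha$ by generator enumeration in time $a^{O(\log a)}y^{O(1)}$. The answer is always correct. Since $\log a\leq(\log y)^2$ and $\log y=2\log\log\log n$, both $(ay)^{O(1)}$ and $a^{O(\log a)}$ are $(\log n)^{o(1)}$. This proves the first claim. For the second, first factor $n$ by (A3), which needs no look-ups.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:barrier} and \ref{thm:lower}: optimality}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
Fix a rational $\eta>0$, and let $G$ and $G'$ have order $n$. Put $k=2^{\lceil\eta\lceil\log n\rceil^2\rceil}$ and $x=nk$, so that $\sqrt{\log x}\geq\sqrt\eta\log n$. For large $n$ we have $f(x)\sqrt\eta\geq2$, and then at most $x/n^2<k/2$ integers in $[x]$ lie outside $\Omega$. Run the given algorithm, with a polynomial time limit, on $G\times C_j$ and $G'\times C_j$ for every $j\in[k]$. By the Krull--Remak--Schmidt Theorem, each pair is isomorphic if and only if $G\cong G'$. More than half of the orders $nj$ lie in $\Omega$, so the majority answer is correct. The time is $x^{O(1)}$, with an exponent independent of $\eta$. This is $O(n^{\varepsilon\log n})$ if $\eta$ is small enough.
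\end{proof}

The next proof follows the adversary and generic group methods of Shoup \cite{shoup} and Bshouty \cite{bsh1,bsh2}, applied to non-abelian groups.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
In both parts we name non-isomorphic groups $G_1$ and $G_2$. The first input is a fixed table of $G_1$, and the second is a table of $G_1$ or $G_2$. Let $N$ bound the number of look-ups.

a) Let $K=C_q\times C_{n/(qr)}$, let $G_1=K\times C_r$, and let $G_2=(C_q\rtimes C_r)\times C_{n/(qr)}$ be non-abelian. Both contain $K$. Answer look-ups in the second table by assigning labels to elements of $K$ as they are needed. Each look-up uses at most three new labels, so this is possible if $3N+1\leq|K|=n/r$. The final partial labelling extends both to $G_1$ and to $G_2$, and the test errs on one of them. Hence $3N\geq n/r$.

b) Write $n=2pqw$ and let $G_1=(C_p\rtimes C_2)\times C_q\times C_w$ and $G_2=(C_q\rtimes C_2)\times C_p\times C_w$, with $C_2$ acting by inversion. Their derived subgroups have different orders. Label the second group uniformly at random, subject to $1$ labelling the identity. We may assume that $p$ is large. Suppose that $N\leq\frac12\log p$.

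We compare both experiments with a simulation in the group $\Gamma=(\ZZ^{2N}\rtimes C_2)\times\ZZ^{2N}\times C_w$. Let $e_1,\dots,e_{2N}$ be the standard basis of $\ZZ^{2N}$, and let $x_j=((e_j,\epsilon_j),e_j,\kappa_j)$ with independent uniform $\epsilon_j\in C_2$ and $\kappa_j\in C_w$. Initially only the identity is labelled. An unused label in a look-up is assigned to the next $x_j$. The answer is the label of the product in $\Gamma$; if the product has no label, it receives a uniformly random unused one. At most $3N+1$ elements are labelled, and their integer coordinates have absolute value at most $2^N<p/2$.

Independent uniformly random homomorphisms from the two copies of $\ZZ^{2N}$ to $C_p$ and $C_q$, in the appropriate order, define a homomorphism $\theta\colon\Gamma\to G_i$. The $\theta(x_j)$ are independent and uniform in $G_i$. The simulation does not depend on $\theta$. Two distinct labelled elements differ either in a coordinate that $\theta$ preserves, or in an integer coordinate by less than $p$. So they have the same image with probability at most $1/p$.

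The real experiment can be run by sampling the labelling as needed: the element behind the $j$-th unused label is $\theta(x_j)$, redrawn if that element already has a label. It then agrees with the simulation unless $\theta$ identifies two labelled elements. Hence the acceptance probabilities for $G_1$ and $G_2$ differ by at most $2(3N+1)^2/p<1/3$, a contradiction.

For the last claim, a) applies with $r=2$ to every even $n$ that is not a power of $2$. In b) we may take $p>n^{1/4}$ on a set of positive lower density. Indeed, by Mertens' theorem the sum of $\lfloor x/(2pq)\rfloor$ over primes $x^{1/4}<p<q\leq x^{1/3}$ is at least a constant times $x$, and it counts each $n\leq x$ at most three times. A dense set meets each of these two sets infinitely often.
\end{proof}

\section{Conclusion and outlook}\label{sec:outlook}

\noindent The primes that divide $n$ exactly once add only $O(n)$ steps to the cost of group isomorphism, however they are related to one another. Our bound gives nothing new for prime power orders, and Theorem \ref{thm:barrier} shows that a substantially smaller exceptional set would require progress on the general problem.

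Two questions seem more accessible. First, we have not optimized $c$ or $\delta$; the proof of Theorem \ref{thm:small} is wasteful. Second, Theorem \ref{thm:main} charges for squares of large primes, although groups of cube-free order are well understood, see \cite{DWcube}. Can $s(n)$ be replaced by the product of the prime powers $p^{e_p}$ with $e_p\geq3$?

\appendix

\section{Proofs of Theorems \ref{thm:count}--\ref{thm:split}}\label{app}

\subsection{Number theory: Proof of Theorem \ref{thm:count}}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Every powerful number has the form $i^2j^3$, so there are $O(\sqrt t)$ of them up to $t$. By partial summation, the reciprocals of those above $t$ sum to $O(t^{-1/2})$. Therefore
\begin{equation}\label{eq:powerful}
|\{n\leq x : s(n)>t\}|=O(x\,t^{-1/2}).
\end{equation}
We may ignore the integers up to $\sqrt x$. If $\sqrt x<n\leq x$ and $n\notin\Sigma$, then $s>1$, so $\mu\leq\log s$ and $c(\log s)^2>\frac12\log x$. Now \eqref{eq:powerful} gives the first claim with $\delta=1/\sqrt{8c}$.

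For $\sqrt x<n\leq x$, the parameter $y$ lies between $y_1=(\log\log\sqrt x)^2$ and $y_2=(\log\log x)^2$, and $y_1/y_2\to1$. We show that each condition of Definition \ref{def:psi} fails for $o(x)$ of these $n$. For a) this follows from \eqref{eq:powerful}. For b), the Brun--Titchmarsh inequality \cite[Theorem 3.9]{MV} and partial summation show that the primes $p\leq x$ with $p\equiv1\bmod q$ have reciprocal sum $O((\log\log x)/q)$, uniformly in $q$. So the number of failures is at most
\[
\sum_{q>y_1}\ \sum_{\substack{p\leq x\\ p\equiv1\bmod q}}\frac{x}{pq}=O\Bigl(\frac{x\log\log x}{y_1}\Bigr)=o(x).
\]
Condition c) fails at most $\sum_{p>y_1}2x/(p^3-p)=o(x)$ times. For d), the sum of $\log a$ over all our $n$ is at most $x\sum_{p\leq y_2}(\log p)/(p-1)=O(x\log y_2)$. The sum of the numbers of prime divisors is at most $x\sum_{p\leq x}1/p=O(x\log\log x)$. Markov's inequality completes the proof.
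\end{proof}

\subsection{Reconstruction from the core: Proof of Theorem \ref{thm:core}}
We use the notation of Section \ref{sec:core}.

\begin{lemma}\label{lem:L}
The following hold.
\begin{itemize}
\item[a)] $G=EL$ and $|G:L|=\prod_{p\in\sigma}p(p+1)$.
\item[b)] If $g\in L$, $p\in\sigma$ and $x\in\SL_2(p)$, then $g\varphi_p(x)g^{-1}=\varphi_p(DxD^{-1})$, where $D=\diag(\psi(g)\bmod p,\,1)$.
\item[c)] The kernel of $\psi$ on $L$ is $B\times C$, where $C\unlhd G$ centralizes $E$ and has order coprime to $b$. In particular, the kernel of $\psi$ on $M$ is isomorphic to $C$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $G$ act on the families that consist of an ordered pair of distinct Sylow $p$-subgroups for each $p\in\sigma$. There are $\prod_p p(p+1)$ families, and $L$ is the stabilizer of one. By (G5), and since the $E_p$ commute, $E$ is transitive.

b) By (G5), $g$ acts on $E_p$ as some $D\in\GL_2(p)$. This matrix normalizes both unitriangular groups, so it is diagonal, and after scaling $D=\diag(\lambda,1)$. Then $gu_pg^{-1}=u_p^\lambda$, so $\lambda\equiv\psi(g)\bmod p$.

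c) By b), the kernel is the normal subgroup $C_G(BE)$ of $G$. It contains $B$ as a central Hall subgroup, so it equals $B\times C$ by the Schur--Zassenhaus Theorem. The factor $C$ is characteristic in it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Let $f\colon G\to G'$ be an isomorphism. Then $b=b'$, $m=m'$, $f(B)=B'$ and $f(E_p)=E_p'$. By (G5), $f\circ\varphi_p$ equals $\varphi_p'$ preceded by conjugation with some $D_p\in\GL_2(p)$. Write $D_p$ as a product of an element $x_p\in\SL_2(p)$ and a diagonal matrix. After composing $f$ with conjugation by $\prod_p\varphi_p'(x_p)^{-1}$, we may assume that every $D_p$ is diagonal. Now $f(U)=U'$, $f(V)=V'$ and $f(t_p)=t_p'$. Hence $f(L)=L'$ and $\psi'\circ f=\psi$ on $L$, so $f$ induces an isomorphism of cores.

For the converse we rebuild $G$ from its core. Let $Y=C_b\times\prod_{p\in\sigma}\SL_2(p)$. Let $g\in M$ act on $C_b$ by the power $\psi(g)$, and on $\SL_2(p)$ by conjugation with $\diag(\psi(g)\bmod p,1)$. Let $\Delta\leq\prod_p\SL_2(p)$ be the group of diagonal elements, and let $\tau\colon\Delta\to M$ be the homomorphism with $\diag(\gamma_p,\gamma_p^{-1})\mapsto t_pB$. We claim that
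\begin{equation}\label{eq:rebuild}
G\cong(Y\rtimes M)\big/\{(x,\tau(x)^{-1}) : x\in\Delta\}.
\end{equation}
Isomorphic cores give isomorphic right-hand sides, so this will prove the theorem.

An isomorphism $C_b\to B$ and the maps $\varphi_p$ combine to an epimorphism $\varphi\colon Y\to BE$. Let $H$ be a complement to $B$ in $L$, and identify $H$ with $M$. By Lemma \ref{lem:L}a,b), the map $(x,h)\mapsto\varphi(x)h$ is an epimorphism $Y\rtimes H\to G$. Its kernel consists of the pairs $(x,\varphi(x)^{-1})$ with $\varphi(x)\in H$.

An element $\varphi(x)$ lies in $L$ if and only if each coordinate of $x$ in $\SL_2(p)$ normalizes both unitriangular groups, that is, if and only if $x\in C_b\times\Delta$. The subgroup $E\cap L$ is normal in $L$ and has order coprime to $b=|L:H|$, so it lies in $H$. Thus $\varphi(\Delta)\leq H$. Since $H\cap B=1$, it follows that $\varphi(x)\in H$ if and only if $x\in\Delta$. On $\Delta$ the maps $\varphi$ and $\tau$ agree under our identification, which proves \eqref{eq:rebuild}.
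\end{proof}

\subsection{The size of the core: Proofs of Theorems \ref{thm:small} and \ref{thm:split}}
Let $C$ be as in Lemma \ref{lem:L}c). If $p\in\rho$ divided $|F(C)|$, then $O_p(C)$ would be a normal subgroup of order $p$ in $G$, so $p$ would divide $b$. As $|C|$ is coprime to $b$, we conclude that
\begin{equation}\label{eq:fit}
|F(C)|\ \text{ divides }\ s.
\end{equation}
Let $R$ be the largest solvable normal subgroup of $C$. The socle of $C/R$ is a direct product $T_1\times\dots\times T_k$ of non-abelian simple groups, and $C/R$ acts faithfully on it. Each $|T_i|$ is divisible by $4$, so $4^k\leq s$. Call $T_i$ \emph{exceptional} if $T_i\cong\PSL_2(p)$ for some $p\in\rho$ with $p\geq5$. The next lemma is the key step: large exceptional factors have all been absorbed into $E$.

\begin{lemma}\label{lem:exc}
If $T_i\cong\PSL_2(p)$ with $p\in\rho$ and $p\geq5$, then $p\leq2\log s+1$.
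\end{lemma}

\begin{proof}
Since $p^2\nmid n$, the group $T_i$ is the only composition factor of $C$ whose order is divisible by $p$. Let $C_1$ be the preimage of $T_i$ in $C$, and let $u\in C_1$ have order $p$. Then $\langle u\rangle$ is a Sylow subgroup of $C_1$, so by the Frattini argument its normalizer in $C_1$ maps onto the normalizer of $\langle uR\rangle$ in $T_i$. By (G5), $u$ is therefore conjugate in $C$ to $u^{j^2}$ for every $j\in\FF_p^\times$. The center of $F^*(C)$ lies in $F(C)$, so it does not contain $u$ by \eqref{eq:fit}. By (G1), $u$ acts nontrivially on $F(C)$ or on the product of the components of $C$.

Suppose that $u$ acts nontrivially on some $O_r(C)$. Then $r\neq p$, and by coprime action $u$ acts nontrivially on the $\FF_r$-space $W=O_r(C)/\Phi(O_r(C))$. So it has a primitive $p$-th root of unity $\zeta$ as an eigenvalue over the algebraic closure of $\FF_r$. All $\zeta^{j^2}$ are then eigenvalues too, whence $\dim W\geq(p-1)/2$. By \eqref{eq:fit} we get $2^{(p-1)/2}\leq|W|\leq s$, as required.

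Otherwise $u$ acts nontrivially on the product of the components $D_1,\dots,D_\ell$ of $C$. Here $4^\ell\leq s$ by (G4). If $u$ moves a component, then $p\leq\ell\leq\log s$ and we are done. So assume that $u$ lies in the normal subgroup $C_0=\bigcap_jN_C(D_j)$ of $C$ and does not centralize $D=D_j$. The group $C_0/C_{C_0}(D)$ has order divisible by $p$, so $T_i$ is one of its composition factors. By (G1) and (G4), its only non-abelian composition factor is $D/Z(D)$. Hence $D\cong\SL_2(p)$ or $\PSL_2(p)$ by (G5). Now $D$ is also a component of $G$, and a second conjugate of $D$ would force $p^2\mid n$. Thus $D\unlhd G$, that is, $p\in\sigma$ and $D=E_p$. This is impossible, because $D\leq C$ is non-abelian and $C$ centralizes $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
We first show that $|C|\leq s^{O(1)}$. Since $F(R)=F(C)$, fact (G2) and \eqref{eq:fit} give $|R|\leq s^{13/4}$. If $C=R$ we are done, so let $k\geq1$, and hence $s\geq4$.

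Distinct exceptional factors belong to distinct primes $p$, and $|\PSL_2(p)|<p^3$. By Lemma \ref{lem:exc} and Chebyshev's bound, the product of their orders is at most $4^{3(2\log s+1)}=64s^{12}$.

For a factor $T=T_i$ let $s_T=\gcd(|T|,s)\geq4$; then $\prod_is_{T_i}$ divides $s$. We claim that $|T|\leq s_T^{O(1)}$ if $T$ is not exceptional. This is clear for any finite list of groups. If $T$ is of Lie type in characteristic $r$, then $r\notin\rho$ by (G4), since $T$ is not exceptional. Hence $|T|<s_T^3$. If $T$ is alternating of degree $j\geq5$, then $|T|/s_T$ is square-free with prime factors at most $j$, so it is at most $4^j$. The exponent of $2$ in $|T|$ is at least $\max(2,\lfloor j/2\rfloor-1)\geq j/4$, so $4^j\leq s_T^8$. This proves the claim, and therefore $\prod_i|T_i|\leq s^{O(1)}$.

The group $C/R$ permutes $T_1,\dots,T_k$. The kernel of this action embeds in $\prod_i\Aut(T_i)$, so its order is $s^{O(1)}$ by (G4). The order of the image divides both $n$ and $k!$. It is thus at most $s$ times the product of the primes up to $k$, and hence at most $s\cdot4^k\leq s^2$. Altogether $|C|\leq s^{c_0}$ for an absolute constant $c_0$, which is the first assertion by Lemma \ref{lem:L}c).

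For the second, the map $\psi$ shows that $|M|\leq|C|\,bm$, while Lemma \ref{lem:L}a) shows that $|M|\leq n/(bm)$. Multiplying these gives $|M|^2\leq n|C|\leq n\,s^{c_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $G$ have order $n\in\Psi$. It suffices to show that every prime divisor $q>y$ of $n$ lies in $\beta$. By Lemma \ref{lem:L},
\[n=b\cdot|C|\cdot|\psi(M)|\cdot\prod_{p\in\sigma}p(p+1).\]
We have $|C|\leq s^{c_0}\leq y<q$ by Theorem \ref{thm:small} and Definition \ref{def:psi}a). The number $|\psi(M)|$ divides $\prod_{p\mid bm}(p-1)$, which is coprime to $q$ by Definition \ref{def:psi}b). If $p\in\sigma$, then $p(p^2-1)/2$ divides $n$, so $p\leq y$ by Definition \ref{def:psi}c), and no prime factor of $p(p+1)$ exceeds $y$. Hence $q$ divides $b$.
\end{proof}

\end{document}
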